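\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\refitem}{\par\medskip\noindent}
\begin{document}
\title{The Number of Distinguished Events in a Macroscopic Violation of Bell Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how finely events must be distinguished in order to remove a macroscopic violation of Bell inequalities. Aerts, Aerts, Broekaert and Gabora showed that a Kolmogorovian representation exists once every event is split into one version for each distant experiment. They also studied a model of two connected spheres, with nonlocality $\rho$ and uncertainty $\epsilon$. For this model, with $m$ directions at each side and $\kappa=\rho/\epsilon>1$, we prove that the number of versions needed in the worst case is
\[
\min\{m,\ 1+(\kappa-1)(\kappa m)^{1/3}\}
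\]
up to absolute constant factors. Two versions suffice for $\kappa\le1$, by the theorem of Toner and Bacon. Hence the number stays bounded exactly when the correlations of the model are quantum mechanical. The lower bound comes from explicit Bell-type inequalities and the upper bound from an exact construction. We also find the exact growth exponent for a family of nonuniform elastics.
\end{abstract}

\section{Introduction}

This article concerns the distinction of events that restores classical probability in a Bell experiment. We ask how much distinction is needed, and whether a macroscopic entity can need more of it than a pair of entangled spins.

We first recall the results that lead to this question. Bell showed that the singlet correlations have no local hidden variable model (Bell 1964), and Pitowsky identified Bell-type inequalities with the conditions for a Kolmogorovian representation (Pitowsky 1989). Aerts reproduced the singlet correlations with two spheres connected by a rod (Aerts 1991). Our starting point is a pair of results in Aerts, Aerts, Broekaert and Gabora (2000). The first is that every violation disappears when events that occur together with different distant experiments are treated as different events. The authors concluded that, in this respect, the macroscopic and microscopic violations have the same status. The second concerns the connected spheres with a nonlocality parameter $\rho$ and an uncertainty parameter $\epsilon$. At the four usual directions the Bell expression equals $\min\{4,2\sqrt2\rho/\epsilon\}$. Variants of this model were studied by Sassoli de Bianchi (2013) and Aerts et al.\ (2017).

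With $m$ directions at each side, the complete distinction gives every event $m$ versions. It is also the basis of the Contextuality-by-Default approach (Dzhafarov and Kujala 2016). For quantum spins much less is needed, as we know from the study of simulation by classical messages, where a message selects a version of the distant event. Two versions suffice for all spin measurements on the singlet (Toner and Bacon 2003). For any state of two spins ${1\over2}$, three suffice (Renner and Quintino 2023), and four suffice for generalized measurements (Renner, Tavakoli and Quintino 2023). Two versions can even produce correlations that are stronger than quantum (Svozil 2005).

Recently de Gois, Santos and Vieira (2026) showed that a finite number suffices for three-level systems, but not for four-level systems. Castellano, Sekatski and Brunner (2026) extended this impossibility to the mean size of the message alphabet. They also proved that a finite mean number of bits suffices for a wide class of theories.

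These results leave open whether the connected spheres need a bounded number of versions when $\rho>\epsilon$. We show that they do not, however small $\rho-\epsilon$ is, and we find the order of the number simultaneously in $\rho$, $\epsilon$ and $m$. Section 2 states the result. Section 3 proves the lower bound and section 4 the upper bound. Section 5 treats other elastics.

\section{The Connected Spheres and the Versions of an Event}

In this section we recall the model, define the quantity to be computed, and settle the two simple cases.

\subsection{The Probabilities of the Model}

The experimenters choose unit vectors $a$ at the left and $b$ at the right. The left outcome is `up' or `down' with equal probability. The rod then displaces the right particle to $-\rho a$ or $\rho a$ respectively. This particle is projected on an elastic along $b$, which breaks at a uniformly distributed point of $[-\epsilon,\epsilon]$ and pulls it to one end.

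Put $\kappa=\rho/\epsilon$. As computed in Aerts et al.\ (2000), each single outcome has probability ${1\over2}$, and the two outcomes are equal with probability $g(a\cdot b)$, where
\begin{equation}
g(t)=\min\Big\{1,\ \max\Big\{0,\ \frac{1-\kappa t}{2}\Big\}\Big\}.
\end{equation}
The outcome (up, up) has probability $p(a,b)={1\over2}g(a\cdot b)$.

\subsection{Counting the Versions}

Let $A$ and $B$ be finite sets of directions. A \emph{representation with $N$ versions} consists of a probability space $(X,{\cal M},P)$, events $E_a$ for $a\in A$, events $F_{b,1},\dots,F_{b,N}$ for $b\in B$, and random labels $n_a:X\to\{1,\dots,N\}$. The label says which version of the right event is in force when $a$ is measured at the left. Thus we put
\[
F_b^a=\bigcup_{n=1}^N\big(\{n_a=n\}\cap F_{b,n}\big)
\]
and require
\begin{equation}\label{rep}
P(E_a)=P(F_b^a)=\tfrac12,\qquad P(E_a\cap F_b^a)=p(a,b).
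\end{equation}

For $N=1$ this is a Kolmogorovian representation in Pitowsky's sense. Giving each $a$ its own fixed label is the complete distinction of the events at the right, and always yields a representation. In general the definition is that of a classical simulation with shared randomness and a message that takes $N$ values.

We write $N(m)$ for the least $N$ that suffices for all $A$ and $B$ with at most $m$ elements each. Hence $1\le N(m)\le m$.

\subsection{From the Quantum Case to the Deterministic Case}

For $\kappa\le1$ the expectation value is $-\kappa\,a\cdot b$, that of a singlet mixed with white noise. Here $N(m)=1$ for all $m$ if and only if $\kappa\le1/K_G(3)$, where $K_G(3)$ is the Grothendieck constant of order three (Ac\'{\i}n, Gisin and Toner 2006). Mixing the one-bit simulation of Toner and Bacon (2003) with independent coins gives $N(m)\le2$ for every $\kappa\le1$.

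At the other extreme, let $\epsilon=0<\rho$. The outcomes are then opposite if $a\cdot b>0$ and equal if $a\cdot b<0$. Take coplanar directions $a_i$ at the angles $i\pi/m$ and $b_j$ at the angles ${\pi\over2}+(j+{1\over2})\pi/m$, for $1\le i,j\le m$. Then $a_i\cdot b_j$ is positive for $i>j$ and negative otherwise. If $i<i'$, both $a_i$ and $a_{i'}$ give the same outcome as $b_m$, but only $a_i$ gives the same outcome as $b_i$. Their labels must therefore differ almost surely, and $N(m)=m$.

Our main theorem covers everything between these cases.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $\kappa=\rho/\epsilon\in(1,\infty)$ and all $m\ge1$,
\[
c\ \le\ \frac{N(m)}{\min\{m,\ 1+(\kappa-1)(\kappa m)^{1/3}\}}\ \le\ C .
\]
\end{theorem}

For $\kappa>1$ the Bell expression exceeds the quantum limit $2\sqrt2$ (Cirel'son 1980). So $N(m)$ is bounded if and only if the correlations of the model are quantum mechanical, and its supremum takes only the values $1$, $2$ and $\infty$.

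From now on $\kappa>1$, and we put
\[
\tau=1/\kappa,\qquad s=\sqrt{1-\tau^2}.
\]
In sections 3 and 4, $c$ and $C$ denote positive absolute constants that may change from line to line. Distances are Euclidean and the sphere is given area one, so that a cap of radius $\eta\le2$ has area $\eta^2/4$. An \emph{$\eta$-net} is a maximal set of directions at mutual distances at least $\eta$. It comes within $\eta$ of every direction, and by comparison of areas it has between $4/\eta^2$ and $16/\eta^2$ points.

\section{Inequalities for Partly Distinguished Events}

The outcome (up, up) is impossible when $a\cdot b\ge\tau$, and its probability grows linearly as $a\cdot b$ falls below $\tau$. We show that one version can account for only a small part of this growth. The comparison of impossible with almost impossible outcomes is also the idea of de Gois, Santos and Vieira (2026), who work with a continuum of quantum states. We use a finite count over product sets, of the kind familiar from communication complexity (Kushilevitz and Nisan 1997).

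\subsection{The Choice of Directions}

Let $a=(\sqrt{1-x^2}\cos u,\sqrt{1-x^2}\sin u,x)$ have height $x$ and longitude $u$, and let $b$ have height $y$ and longitude $v$. Then
\[
a\cdot b=xy+r\cos(v-u),\qquad r=\sqrt{(1-x^2)(1-y^2)}.
\]
We restrict the heights to $0\le x\le\tau s/4$ and $0\le y\le s/4$. The quantity
\[
\Delta=r^2-(\tau-xy)^2=s^2(1-x^2)-(y-\tau x)^2
\]
then lies between $7s^2/8$ and $s^2$. The difference of longitudes at which $a\cdot b=\tau$ is
\[
D(x,y)=\arccos\frac{\tau-xy}{r}\in(0,\pi/2),
\]
and $r\sin D=\sqrt\Delta$. Differentiation gives
\begin{equation}\label{der}
D_x=\frac{y-\tau x}{(1-x^2)\sqrt\Delta},\qquad
D_y=\frac{x-\tau y}{(1-y^2)\sqrt\Delta},\qquad
D_{xy}=\frac{s^2}{\Delta^{3/2}}\ge\frac1s .
\end{equation}
In particular $|D_x|\le1/2$ and $|D_y|\le\tau/2$. Hence $D$ stays within $\tau s/4$ of $D_0=\arccos\tau$.

Fix an integer $k\ge1$ and put $h=\tau s/(16k^2)$. We define two sets of directions.
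\begin{itemize}
\item $A$ has the heights $i\tau s/(4k)$, $1\le i\le k$, and the longitudes $lh$, $1\le l\le k^2$.
\item $B$ has the heights $js/(4k)$, $1\le j\le k$, and the longitudes $D_0+lh$, $-4k^2<l\le7k^2$.
\end{itemize}
Thus $|A|=k^3$ and $|B|=11k^3$. Since $s\le D_0<\pi/2$, all differences $v-u$ lie in $(0,\pi)$. Put
\[
\sigma(a,b)=v-u-D(x,y).
\]
We call the pair $(a,b)$ \emph{excluded} if $\sigma\le0$, which is equivalent to $a\cdot b\ge\tau$. We call it \emph{near} if $h<\sigma\le2h$. Because $|D-D_0|\le4k^2h$, each $a\in A$ has exactly one near partner at each height of $B$. There are therefore $k^4$ near pairs.

\begin{lemma}\label{rect}
If $T\subseteq A$, $U\subseteq B$, and $T\times U$ contains $f$ excluded pairs, then it contains at most $8k+kf$ near pairs.
\end{lemma}

\begin{proof}
Remove from $T$ the directions that occur in an excluded pair of $T\times U$. This removes at most $kf$ near pairs, so we may assume $f=0$.

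Let $(a,b)$ and $(a',b')$ be near pairs in $T\times U$ whose height indices satisfy $i+j=i'+j'$. Then $(x-x')(y-y')=-(i-i')^2sh$, and (\ref{der}) gives
\begin{align*}
0<\sigma(a,b')+\sigma(a',b)
&=\sigma(a,b)+\sigma(a',b')+\int_{x'}^{x}\!\int_{y'}^{y}D_{xy}\\
&\le4h-(i-i')^2h .
\end{align*}
Hence $|i-i'|\le1$. For each of the $2k-1$ values of $i+j$, at most two pairs of heights can occur.

Now let two near pairs have the same heights, with $u'>u$. Then $0<\sigma(a',b)\le2h-(u'-u)$, so $u'-u=h$. Each pair of heights thus carries at most two near pairs, and the total is at most $4(2k-1)$.
\end{proof}

The exchange of partners used here is the classical Monge argument, and ordering by $i+j$ follows Minty (1962).

\subsection{The Inequalities}

Given events and labels as in section 2.2, let $N_A$ be the number of different labels $n_a$ among those $a\in A$ for which $E_a$ occurs. It is a random variable, and we write $\langle N_A\rangle$ for its mean.

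\begin{theorem}\label{ineq}
For arbitrary events $E_a$, $F_{b,n}$ and labels $n_a$ with $N$ values, the probabilities $p(a,b)=P(E_a\cap F_b^a)$ satisfy
\begin{equation}\label{bell}
\sum_{\rm near}p(a,b)\ -\ k\sum_{\rm excluded}p(a,b)\ \le\ 8k\langle N_A\rangle\ \le\ 8kN .
\end{equation}
\end{theorem}

\begin{proof}
Fix a point of $X$. Let $T_n$ be the set of $a$ for which $E_a$ occurs and $n_a=n$, and let $U_n$ be the set of $b$ for which $F_{b,n}$ occurs. The pairs with outcome (up, up) form the disjoint union of the sets $T_n\times U_n$, of which at most $N_A$ are nonempty. Apply Lemma \ref{rect} to these, add, and integrate over $X$.
\end{proof}

\subsection{Their Violation by the Connected Spheres}

In the model $p$ vanishes on the excluded pairs. For a near pair,
\begin{equation}\label{gap}
\tau-a\cdot b=r\big(\cos D-\cos(D+\sigma)\big)\ge\sqrt\Delta\,\sin\sigma\ge\frac{sh}{2},
\end{equation}
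so that $p(a,b)\ge sh/(8\tau)=s^2/(128k^2)$. Every representation of the model therefore has
\begin{equation}\label{one}
\langle N_A\rangle\ge\frac{s^2k}{1024}.
\end{equation}
This gives the growth $m^{1/3}$. To obtain the dependence on $\kappa$ we use several copies of $A$ and $B$.

Let $J$ be an integer with $2\le J\le4/(25\tau^2)$, and put $\eta=2/(5\sqrt J)\ge\tau$. The set $A$ lies within $\tau/2$ of $(1,0,0)$. Rotate the pair $(A,B)$ so as to carry this point to $J$ different points of a $5\eta$-net. Take all these directions together, and add an $\eta$-net at the right. Each side then has at most $11Jk^3+100J\le111Jk^3$ directions.

If $a$ and $a'$ belong to different copies, then $|a-a'|\ge4\eta$. A net point $b$ within $\eta$ of $(a-a')/|a-a'|$ satisfies $a\cdot b\ge\tau$ and $a'\cdot b\le-\tau$. Almost surely on $E_a\cap E_{a'}$, the event $F_b^{a'}$ occurs and $F_b^a$ does not, and hence $n_a\ne n_{a'}$. The labels counted in (\ref{one}) for different copies are thus different, and
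\begin{equation}\label{many}
N(m)\ge\frac{Js^2k}{1024}\qquad\hbox{whenever }111Jk^3\le m .
\end{equation}
By (\ref{one}) this also holds for $J=1$, whatever the value of $\tau$.

For $m\ge111$, take the largest permitted $J\le m/111$, and then the largest permitted $k$. We have $J\ge c\min\{m,\kappa^2\}$ and $k\ge c(m/J)^{1/3}$, so
\[
N(m)\ge c\,s^2\min\{m,\ \kappa^{4/3}m^{1/3}\}.
\]
For $m<111$ this follows from $N(m)\ge1$. If $\kappa\ge2$, then $s^2\ge3/4$. If $\kappa\le2$, then $s^2\ge(\kappa-1)/2$ and the minimum is at least $m^{1/3}$. In both cases, using $N(m)\ge1$ once more, we obtain the lower bound of Theorem \ref{main}.

Let us note two further consequences. A two-way exchange of $d$ bits divides $A\times B$, for each value of the shared randomness, into at most $2^d$ product sets. So (\ref{bell}) holds with $N=2^d$, and for fixed $\kappa>1$ such a simulation needs $d\ge{1\over3}\log_2m-O(1)$.

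The same bound holds for the number $d$ of nonlocal boxes (Popescu and Rohrlich 1994) in a simulation without communication. Indeed, the left outputs of the boxes can be replaced by shared coins if the $d$ left inputs are sent to the right. At $\kappa=1$ a single box suffices (Cerf et al.\ 2005).

\section{The Construction of Kolmogorovian Representations}

We now prove the upper bound. We first reproduce, with few labels, a correlation slightly stronger than that of the model, and then correct the difference exactly.

\subsection{Selecting and Correcting}

A \emph{scheme} for a function $q(a,b)$ is a procedure with shared randomness, in which a sender who knows $a$ chooses a label, and a receiver who knows $b$ and the label produces a bit that equals $1$ with probability $q(a,b)$. A scheme for $g(a\cdot b)$ with $N$ labels gives a representation with $N$ versions. We let the left outcome be an independent fair coin, and let the right outcome agree with it exactly when the bit is $1$.

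\begin{lemma}\label{repair}
Suppose that $q$ has a scheme with $N_0$ labels. Suppose also that, for all pairs of directions, $g$ lies between $q$ and ${1\over2}$ and $|q-g|\le\delta$, where $\delta>0$. Then $N(m)\le N_0+\lceil2\delta m\rceil$.
\end{lemma}

\begin{proof}
We may assume $2\delta<1$. Given a set $A$ of at most $m$ directions, share a uniformly random subset of size $\lceil2\delta|A|\rceil$. It contains a given $a$ with a probability $\nu\ge2\delta$. If it does not contain $a$, use the scheme for $q$. If it does, the sender uses a new label to name $a$ within the subset, and the receiver produces $1$ with probability $q+(g-q)/\nu$. This number lies in $[0,1]$, since it is obtained by moving $q$ in the direction of ${1\over2}$ by at most ${1\over2}$. The total probability is $g$.
\end{proof}

The next lemma is rejection sampling, used in this subject by Steiner (2000) and by Degorre, Laplante and Roland (2005). Stopping the search and switching to another procedure also appears in de Gois, Santos and Vieira (2026).

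\begin{lemma}\label{select}
Let $P_a$ be a distribution on the sphere for each $a$.

(i) Suppose $P_a\le MQ$ for a distribution $Q$, and let $0\le\nu<1$. From a list of $n\ge M\ln{1\over1-\nu}$ independent samples of $Q$, the sender can select one with probability exactly $\nu$, in such a way that the selected sample has distribution $P_a$.

(ii) Suppose that each $P_a$ has density at most $M$, and at least $\alpha/\eta^2$ on the cap of radius $\eta$ around $a$, where $0<\alpha,\eta\le1$. Then the sender can always communicate a sample of $P_a$ using $O(M+\eta^{-2})$ labels. The implied constant depends only on $\alpha$.
\end{lemma}

\begin{proof}
(i) Accept each sample with probability $M^{-1}dP_a/dQ$. The first accepted sample has distribution $P_a$, and it exists with probability $1-(1-1/M)^n\ge\nu$. An independent coin lowers this probability to $\nu$.

(ii) Share a uniformly rotated $\eta$-net, and let $P'_a$ be the distribution of its point nearest to $a$. It is supported in the cap and has density at most $16/\eta^2$. With $\nu=1-\alpha/16$ we can therefore write $P_a=\nu P''_a+(1-\nu)P'_a$, where $P''_a$ is a distribution with density at most $2M$. Apply (i) to $P''_a$ with $Q$ uniform, and name the nearest net point if no sample is selected.
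\end{proof}

\subsection{Replacing the Elastic by a Hidden Direction}

For later use we work with a parameter $\beta>{1\over2}$. Let
\begin{equation}\label{gb}
g_\beta(t)=\frac{\int_t^\infty(\tau^2-x^2)_+^{\beta-1}\,dx}{\int_{-\infty}^\infty(\tau^2-x^2)_+^{\beta-1}\,dx},
\end{equation}
where the integrand is zero for $|x|\ge\tau$. The value $\beta=1$ gives $g$. Let $\lambda$ be a random direction, symmetrically distributed around the axis $a$, such that $z=a\cdot\lambda$ has the distribution function
\begin{equation}\label{H}
H(z)=\tau^{1-2\beta}z\,(z^2-s^2)_+^{\beta-1/2},\qquad0\le z\le1 .
\end{equation}
The density of $\lambda$ is $2H'(a\cdot\lambda)$. For $\beta=\tau=1$ it is the one of Kochen and Specker (1967).

\begin{lemma}\label{hemi}
The probability that $b\cdot\lambda<0$ is $g_\beta(a\cdot b)$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $a,a',a''$ with $b=a\cos\theta+a'\sin\theta$ and $0\le\theta\le\pi$. Write
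\[
\lambda=(a\sin\psi-a'\cos\psi)\cos\phi+a''\sin\phi,\qquad0<\psi<\pi,\quad|\phi|<\pi/2 .
\]
Then $b\cdot\lambda<0$ exactly when $\psi<\theta$. The probability is ${1\over2\pi}\int_0^\theta I(\sin\psi)\,d\psi$, with $I(y)=\int H'(y\cos\phi)\cos\phi\,d\phi$. By Tonelli's theorem and the substitution $x=y\sin\phi$,
\[
\int_0^yI=\int H(y\cos\phi)\,d\phi=\tau^{1-2\beta}\int(y^2-s^2-x^2)_+^{\beta-1/2}\,dx ,
\]
which is a constant times $(y^2-s^2)_+^\beta$. Hence $I(\sin\psi)$ is almost everywhere a constant times $(\tau^2-\cos^2\psi)_+^{\beta-1}\sin\psi$. The probability is thus proportional to $g_\beta(\cos\theta)$, and both equal $1$ at $\theta=\pi$.
\end{proof}

For the rest of section 4 we take $\beta=1$. We introduce the variable $\xi\in[0,1/s]$ by $z=s\sqrt{1+\tau^2\xi^2}$. Then
\begin{equation}\label{dens}
H(z)=zs\xi,\qquad
H'(z)=\frac{2z^2-s^2}{\tau\sqrt{z^2-s^2}}=\frac{s}{\tau^2\xi}+2s\xi .
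\end{equation}
Since $\sqrt{z^2-s^2}\le\tau z$, we also have $H'(z)\ge z/\tau^2$. On the cap of radius $\tau/2$ around $a$ we have $z\ge1-\tau^2/8$, and consequently
\begin{equation}\label{cap}
2H'(z)\ge1/\tau^2,\qquad\xi\ge\sqrt3/(2s).
\end{equation}

The density is unbounded at $\xi=0$, so Lemma \ref{select} does not yet apply. Fix a real number $k\ge4$. Whenever $\xi<1/k$, we replace $z$ by a uniform point of the interval of values of $z$ on which $1/k\le\xi\le2/k$. The mass moved is at most $2s^2/k$, and the interval has length at least $3s\tau^2/(4k^2)$. By (\ref{dens}), the density of the modified direction is at most
\begin{equation}\label{bound}
Csk/\tau^2\quad\hbox{for }\xi\le1,\qquad C/\tau^2\quad\hbox{for }\xi>1 .
\end{equation}
On the cap in (\ref{cap}) it is unchanged.

Let $q$ be the probability that $b\cdot\lambda<0$ for the modified direction. For given $z$ and $a\cdot b=\cos\theta$, the conditional probability is
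\begin{equation}\label{cond}
\frac12-\frac1\pi\arcsin(\zeta\cot\theta),\qquad
\zeta=\frac{z}{\sqrt{1-z^2}}=\frac s\tau\sqrt{1+\frac{\xi^2}{1-s^2\xi^2}},
\end{equation}
where $\arcsin$ is continued by constants outside $[-1,1]$. The modification increases $\zeta$ by a factor at most $1+3/k^2$. It therefore moves (\ref{cond}) away from ${1\over2}$, in a direction that depends only on $\theta$. It moves it by at most $C/k$, because $\arcsin$ is H\"older continuous with exponent ${1\over2}$. Multiplying by the mass moved, we see that $g$ lies between $q$ and ${1\over2}$, and that
\begin{equation}\label{err}
|q-g|\le Cs^2/k^2 .
\end{equation}

\subsection{Far from the Quantum Case}

By (\ref{cap}), (\ref{bound}) and Lemma \ref{select}(ii), with $\eta=\tau/2$ and $\alpha=1/4$, the function $q$ has a scheme with at most $Ck/\tau^2$ labels. Lemma \ref{repair} gives
\[
N(m)\le C\big(k/\tau^2+m/k^2\big).
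\]
If $m\tau^2\ge1$, we take $k=4(m\tau^2)^{1/3}$ and obtain $N(m)\le C\kappa^{4/3}m^{1/3}$. If $m\tau^2<1$, the same bound follows from $N(m)\le m$. Since $\kappa-1\ge\kappa s^2/2$, this proves the upper bound of Theorem \ref{main} for $s\ge s_0$, where $s_0>0$ is any absolute constant.

\subsection{Close to the Quantum Case}

For small $s$ we need a more economical scheme. We obtain it by using the same labels in different regions of the sphere.

\begin{lemma}\label{close}
There is an absolute constant $s_0>0$ such that, for $s<s_0$, the function $q$ has a scheme with at most $C(1+s^2k)$ labels.
\end{lemma}

\begin{proof}
It suffices to give a scheme that is correct for $a\cdot b\ge-{1\over2}$. Indeed, the sender can also name the point $a_0$ of a fixed ${1\over2}$-net that is nearest to $a$. If $a_0\cdot b<0$, the receiver uses $-b$ and complements his bit, which is correct because $q(a,-b)=1-q(a,b)$.

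Let $\mu\le2s^2$ be the probability that $\xi\le1$. Let $q_1$ and $q_2$ be the probabilities that $b\cdot\lambda<0$ for the modified direction, conditional on $\xi\le1$ and on $\xi>1$ respectively. Let $q_0$ be the analogue of $q_1$ before the modification. Then
\begin{equation}\label{split}
q=\mu q_1+(1-\mu)q_2,\qquad g=\mu q_0+(1-\mu)q_2 .
\end{equation}
Fix a smooth probability density $\chi$ supported in $[-{1\over4},{1\over4}]^3$. Put $\ell=Ks$, where $K\ge40$ is an absolute constant chosen in step 2. After $K$, we choose $s_0$ so small that $\ell\le{1\over10}$ and $\mu\chi\le{1\over2}$.

\medskip\noindent
\emph{Step 1: the part $\xi\le1$.} Share a uniformly shifted grid of cubes of side $\ell$. Each cube that meets the sphere, with center $o$, carries its own independent list of $n$ independent directions, uniform on the belt $|o\cdot\lambda|\le2\ell$. This belt has area at most $3\ell$. If $a$ lies in the cube, the belt contains all directions with $\xi\le1$, since these have $0<a\cdot\lambda\le2s$.

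By (\ref{bound}), Lemma \ref{select}(i) applies to the modified direction conditioned on $\xi\le1$, with $M=C\ell sk/\mu$. The sender selects from the list of her cube with probability $\nu=\mu\chi((a-o)/\ell)$. Since $\ln{1\over1-\nu}\le2\nu\le C\mu$, a length $n=\lceil CKs^2k\rceil$ suffices. Averaged over the grid, a selection is made with probability $\mu$.

After a selection she sends its index. The receiver takes the direction $\lambda$ with that index in the list of the cube containing $b$, and produces $1$ if $b\cdot\lambda<0$. If the two cubes coincide, this has probability $q_1$. Otherwise it has probability ${1\over2}$, by independence and the symmetry of the belt.

Put $w=b-a$. Given a selection, the cubes coincide with probability
\[
\Psi(w)=\int\chi(x)\,{\bf 1}\big\{x+w/\ell\in[-\tfrac12,\tfrac12]^3\big\}\,dx .
\]
This is a fixed smooth function of $w/\ell$, equal to $1$ for $|w|\le\ell/4$ and to $0$ for $|w|\ge2\ell$. The runs with a selection contribute $\mu\Psi q_1+{1\over2}\mu(1-\Psi)$. By (\ref{split}), the total is $q$ if in the remaining runs we use an independent scheme for $q_2-e$, where
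\[
e=\frac{\mu}{1-\mu}\,(1-\Psi)\big(\tfrac12-q_1\big).
\]
We show that such a scheme needs only a bounded number of labels.

\medskip\noindent
\emph{Step 2: the size of the correction.} We regard all functions as functions of $w\in{\mathbb R}^3$ through $\cos\theta=1-|w|^2/2$, and consider the shell $\ell/8\le|w|\le1.9$. In this step the constants do not depend on $K$, once $K$ is large, and $j\in\{0,1,2\}$ is the order of a derivative.

The derivatives of $\cot\theta=(2-|w|^2)/(|w|\sqrt{4-|w|^2})$ are at most $C|w|^{-1-j}$ in absolute value. For $\xi\le1$ we have $\zeta\le3s$, so $|\zeta\cot\theta|\le C/K\le{1\over2}$. By (\ref{cond}), the derivatives of $q_0$ and $q_1$ are therefore bounded by $C|w|^{-j}$. The same holds for $\Psi$.

On the shell $g=(|w|^2-2(1-\tau))/(4\tau)$. Moreover $1-\tau\le s^2$, $\mu\le2s^2$ and $|w|\ge5s$. The second identity in (\ref{split}) then gives $|w|^2/8\le q_2\le0.95$, and bounds the derivatives of $q_2$ by $C|w|^{2-j}$.

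Let $\Phi$ be $e/(2q_2(1-q_2))$, multiplied by a fixed smooth function that equals $1$ for $|w|\le1.8$ and is supported in $|w|<1.9$. It vanishes for $\ell/8\le|w|\le\ell/4$, and we extend it by zero outside the shell. The preceding estimates give
\[
|\nabla^j\Phi(w)|\le Cs^2|w|^{-2-j}.
\]
Split $\Phi$, by a smooth dyadic partition of unity, into pieces supported in $R/2\le|w|\le2R$. Only $R\ge\ell/8$ occurs. The $L^1$ norm of a Fourier transform is invariant under dilations. In three dimensions it is bounded, by the Cauchy--Schwarz inequality, by a constant times the sum of the $L^2$ norms of the derivatives of order at most two. After rescaling, we see that each piece contributes at most $Cs^2/R^2$, and the sum is at most $C/K^2$. For a sufficiently large absolute $K$, Fourier inversion thus gives
\begin{equation}\label{four}
\Phi(w)=S\,\big\langle\cos(\omega\cdot w+\vartheta)\big\rangle,\qquad0\le S\le\tfrac14,
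\end{equation}
where the mean is over some distribution of $(\omega,\vartheta)$.

\medskip\noindent
\emph{Step 3: carrying out the correction.} We use a random phase, as in Rahimi and Recht (2007). Share $(\omega,\vartheta)$ and a uniform angle $\phi$. The sender transmits a sign $Y=\pm1$ with mean $\cos(\omega\cdot a+\phi)$. The receiver draws a bit $Z_0$ that equals $1$ with probability
\[
\tfrac12-2SY\cos(\omega\cdot b+\vartheta+\phi)\in[0,1].
\]
By (\ref{four}), $Z_0$ has mean ${1\over2}-\Phi(b-a)$.

By (\ref{cap}), (\ref{bound}) and Lemma \ref{select}(ii), $q_2$ has a scheme with a bounded number of labels. Run it twice, independently of each other and of $Z_0$. If the two bits agree, the receiver produces their common value, and otherwise he produces $Z_0$. For $a\cdot b\ge-{1\over2}$ we have $|w|\le\sqrt3<1.8$, so the probability of $1$ is
\[
q_2^2+2q_2(1-q_2)\big(\tfrac12-\Phi\big)=q_2-e .
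\]
This is the scheme required in step 1.
\end{proof}

For $s<s_0$, Lemmas \ref{repair} and \ref{close} together with (\ref{err}) give
\[
N(m)\le C\big(1+s^2k+s^2m/k^2\big).
\]
With $k=4m^{1/3}$ and $s^2\le2(\kappa-1)$ we obtain $N(m)\le C(1+(\kappa-1)m^{1/3})$. Since also $N(m)\le m$, the proof of Theorem \ref{main} is complete.

\section{The Role of the Elastic}

We have seen that the growth of $N(m)$ comes from the ends of the breakable part of the elastic. It is natural to ask how it depends on the way the elastic breaks there. Let the breaking point $\gamma$ have density proportional to $(\epsilon^2-\gamma^2)^{\beta-1}$ on $(-\epsilon,\epsilon)$. The probability of equal outcomes is then $g_\beta(a\cdot b)$, as in (\ref{gb}). Let $N_\beta(m)$ be the corresponding number of versions.

\begin{theorem}
Fix $\rho>\epsilon>0$ and $\beta>{1\over2}$. If $\beta<{3\over2}$, then $N_\beta(m)$ lies between two positive constant multiples of $m^{1-2\beta/3}$. If $\beta\ge{3\over2}$, then $N_\beta(m)$ is bounded.
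\end{theorem}

\begin{proof}
Constants may now depend on $\kappa$ and $\beta$. By (\ref{gap}), near pairs have $p\ge ck^{-2\beta}$, while excluded pairs still have $p=0$. Theorem \ref{ineq} gives $N_\beta(11k^3)\ge ck^{3-2\beta}$, which is the lower bound.

For the upper bound we use Lemma \ref{hemi}, where
\[
H'(z)=\tau^{1-2\beta}(2\beta z^2-s^2)(z^2-s^2)^{\beta-3/2},\qquad s<z\le1 .
\]
This is bounded away from zero on the cap of radius $\tau/2$. If $\beta\ge{3\over2}$, it is also bounded above, and Lemma \ref{select}(ii) gives one finite scheme for all directions.

If $\beta<{3\over2}$, make the modification of section 4.2. It moves a mass at most $Ck^{1-2\beta}$ to an interval of length at least $c/k^2$. The modified density is at most $Ck^{3-2\beta}$, and by (\ref{cond}) the error is at most $Ck^{-2\beta}$, again directed away from ${1\over2}$. The proof of Lemma \ref{repair} applies to $g_\beta$ unchanged. With Lemma \ref{select}(ii) it gives $N_\beta(m)\le C(k^{3-2\beta}+mk^{-2\beta})$, and we take $k=4m^{1/3}$.
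\end{proof}

Thus the agreement between boundedness and quantum correlations is a property of the original model, and does not extend to every elastic.

\section{Conclusion}

We have given a quantitative form to the result that the distinction of events removes the violation of Bell inequalities. As long as $\rho\le\epsilon$, the connected spheres need no more distinction than the singlet. As soon as $\rho>\epsilon$, no fixed number of versions suffices, and the number grows as the cube root of the number of directions. For $\epsilon=0<\rho$ the complete distinction is unavoidable. Counting versions therefore separates these macroscopic violations from those of any pair of spins ${1\over2}$.

The count also extends the observation that nonlocality strengthens the violation while uncertainty weakens it. The Bell expression with four directions stops increasing at $\rho/\epsilon=\sqrt2$. The number of versions continues to grow, as $(\rho/\epsilon)^{4/3}$, until it becomes of order $m$ when $\rho/\epsilon$ is of order $\sqrt m$.

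We have not optimized the constants, and our results concern exact representations. Inequality (\ref{bell}) tolerates small errors, since an error $\delta$ in each probability lowers the bound (\ref{one}) by at most $2\delta k^6$. We have not determined the optimal dependence on such an error, nor the exponent for $\beta\le{1\over2}$.

\section{References}

\noindent Ac\'{\i}n, A., Gisin, N. and Toner, B., 2006, ``Grothendieck's constant and local models for noisy entangled quantum states'', {\it Phys. Rev. A}, {\bf 73}, 062105.

\refitem Aerts, D., 1991, {\it Helv. Phys. Acta}, {\bf 64}, 1.

\refitem Aerts, D., Aerts, S., Broekaert, J. and Gabora, L., 2000, ``The violation of Bell inequalities in the macroworld'', {\it Found. Phys.}, {\bf 30}, 1387, quant-ph/0007044.

\refitem Aerts, D., Aerts Argu\"elles, J., Beltran, L., Geriente, S., Sassoli de Bianchi, M., Sozzo, S. and Veloz, T., 2017, ``Spin and wind directions II: a Bell state quantum model'', arXiv:1706.01188.

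\refitem Bell, J. S., 1964, ``On the Einstein Podolsky Rosen paradox'', {\it Physics}, {\bf 1}, 195.

\refitem Castellano, R., Sekatski, P. and Brunner, N., 2026, ``The cost of classically simulating quantum communication is as high as it could be'', arXiv:2610.19060.

\refitem Cerf, N. J., Gisin, N., Massar, S. and Popescu, S., 2005, ``Simulating maximal quantum entanglement without communication'', {\it Phys. Rev. Lett.}, {\bf 94}, 220403.

\refitem Cirel'son, B. S., 1980, ``Quantum generalizations of Bell's inequality'', {\it Lett. Math. Phys.}, {\bf 4}, 93.

\refitem de Gois, C., Santos, T. S. R. and Vieira, C., 2026, ``Quantum communication and Bell nonlocality require infinite classical communication to simulate'', arXiv:2609.04182.

\refitem Degorre, J., Laplante, S. and Roland, J., 2005, ``Simulating quantum correlations as a distributed sampling problem'', {\it Phys. Rev. A}, {\bf 72}, 062314.

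\refitem Dzhafarov, E. N. and Kujala, J. V., 2016, ``Context-content systems of random variables: the Contextuality-by-Default theory'', {\it J. Math. Psychol.}, {\bf 74}, 11.

\refitem Kochen, S. and Specker, E. P., 1967, ``The problem of hidden variables in quantum mechanics'', {\it J. Math. Mech.}, {\bf 17}, 59.

\refitem Kushilevitz, E. and Nisan, N., 1997, {\it Communication Complexity}, Cambridge University Press.

\refitem Minty, G. J., 1962, ``Monotone (nonlinear) operators in Hilbert space'', {\it Duke Math. J.}, {\bf 29}, 341.

\refitem Pitowsky, I., 1989, {\it Quantum Probability -- Quantum Logic}, Lecture Notes in Physics 321, Springer.

\refitem Popescu, S. and Rohrlich, D., 1994, ``Quantum nonlocality as an axiom'', {\it Found. Phys.}, {\bf 24}, 379.

\refitem Rahimi, A. and Recht, B., 2007, ``Random features for large-scale kernel machines'', {\it Advances in Neural Information Processing Systems}, {\bf 20}.

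\refitem Renner, M. J. and Quintino, M. T., 2023, ``The minimal communication cost for simulating entangled qubits'', {\it Quantum}, {\bf 7}, 1149.

\refitem Renner, M. J., Tavakoli, A. and Quintino, M. T., 2023, ``Classical cost of transmitting a qubit'', {\it Phys. Rev. Lett.}, {\bf 130}, 120801.

\refitem Sassoli de Bianchi, M., 2013, ``A remark on the role of indeterminism and non-locality in the violation of Bell's inequality'', arXiv:1302.5826.

\refitem Steiner, M., 2000, ``Towards quantifying non-local information transfer: finite-bit non-locality'', {\it Phys. Lett. A}, {\bf 270}, 239.

\refitem Svozil, K., 2005, ``Communication cost of breaking the Bell barrier'', {\it Phys. Rev. A}, {\bf 72}, 050302.

\refitem Toner, B. F. and Bacon, D., 2003, ``Communication cost of simulating Bell correlations'', {\it Phys. Rev. Lett.}, {\bf 91}, 187904.

\end{document}
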